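\documentclass{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,booktabs}
\newtheorem*{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}

\title{A short proof that Beggar-My-Neighbor need not terminate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casella and his coauthors proved that Beggar-My-Neighbor can go on forever, by
following one deal through 4 opening tricks and a cycle of 62 more. We give a
different deal of the standard deck, 26 cards to each player, for which the
whole proof is a check of thirteen tricks by hand. The new ingredient is a
packet of 25 cards that contains every queen, king and ace and regains its shape
each time it is played. The same check covers 105 distinct deals.
\end{abstract}

\section*{Introduction}

In Beggar-My-Neighbor (\textsc{bmn}) two players each hold 26 cards of a
standard deck, face down. The 16 jacks, queens, kings and aces are \emph{court
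cards}, and the other 36 are \emph{number cards}. The players take turns laying
their top card on a pile until a court card appears. A jack, queen, king or ace
demands a payment of one, two, three or four cards, respectively, from the
opponent. If a court card turns up during a payment, that payment stops and the
other player must pay for the new card. When a payment is completed in number
cards, the player of the last court card takes the pile, which is called a
\emph{trick}. The pile goes under that player's hand, in the order in which it
was played, and that player leads to the next trick. A player who runs out of
cards loses.

The players make no choices, so the deal decides everything. John H. Conway
asked whether every deal leads to a finite game, and counted the question among
his `anti-Hilbert' problems \cite{paulhus}. Casella et al.\ \cite{casella} showed
that the answer is no. This paper gives a shorter proof of their theorem.

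\section*{History of the problem}

Beasley \cite{beasley} reported computer trials of random deals in 1989, and
Paulhus \cite{paulhus} constructed endless games with reduced decks in 1999. For
the full deck, more than $10^{15}$ simulated games produced only longer and
longer finite ones \cite{casella}.

Casella succeeded by assembling a game from parts. In the scheme that
\cite{casella} calls \emph{Casella's Ansatz}, Player 2 holds only a jack and a
number card, while Player 1 holds three `pieces', each closed off by a jack,
which are played independently and in rotation. A deal with equal hands is then
sought by playing backwards. In the resulting game, two of the three pieces
change shape each time they are played. The cycle has 62 tricks, and its second
half repeats the first 31 with an ace and a queen exchanged. Andorno, Cernoia,
Duiz and Michelangeli \cite{andorno} have since automated the search, and report
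further cycles, some containing positions with equal hands, for standard and
generalized decks.

We take from \cite{casella} the Ansatz, the use of backward play, the
observation that court cards in a piece can often be exchanged for one another,
and the two pieces called $S$ and $L$ below. What we add is the piece $C$ and
the deal built from it. The pieces listed in \cite[Appendix C]{casella} contain
at most eight queens, kings and aces, whereas $C$ contains all twelve. The other
two pieces can therefore be plain runs of number cards ending in a jack, and
none of the three ever changes shape. The pattern of the game repeats after 13
tricks instead of 31, and only six of the 13 contain a queen, king or ace. The
proof below uses no earlier result.

\section*{Constructing a non-terminating game}

\subsection*{Notation}

A hand is written as a word with its top card on the left, and a position as
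(Player 1's hand)\,/\,(Player 2's hand). A dash is a number card, and
\verb+[n]+ abbreviates $n$ dashes. The letter \verb+X+ stands for a queen, king
or ace, not necessarily the same one at each occurrence. A word containing
\verb+X+ thus describes a \emph{shape} shared by several packets of cards.

In every trick displayed below, each \verb+X+ is followed by another court card,
either at once or after a single number card. Queens, kings and aces all demand
at least two cards, so these tricks are played in the same way whatever the
letters \verb+X+ stand for.

\subsection*{Three pieces that keep their shape}

Our pieces, written with their closing jacks, are
\begin{center}
\begin{tabular}{l}
$S={}$\verb+--J+\\
$L={}$\verb+[20]J+\\
$C={}$\verb+--K---Q----X-XX-KQ-XXQXXJ+
\end{tabular}
\end{center}

\begin{lemma}
Let $P$ be a packet of shape $S$, $L$ or $C$, and let $W$ be any packet. From
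the position $PW$\verb+-+\,/\,\verb+J-+ with Player 1 to lead, the game continues
to $WP'$\verb+-+\,/\,\verb+J-+ with Player 1 to lead, where $P'$ has the same
shape as $P$.
\end{lemma}

\begin{proof}
Each row of the table is one trick. It shows the unplayed part of $P$ and the
whole of Player 2's hand before the trick. The cards to the left of each bar are
those played in the trick. Every piece begins with two number cards, so play
starts with row 1. It continues with row 2 for $S$, rows 3--5 for $L$, and rows
6--11 for $C$.

\begin{center}\small
\begin{tabular}{rclllc}
\toprule
Row & Lead & Unplayed part of $P$ & Player 2 & Pile & Taker\\
\midrule
1 & 1 & \verb+--|+\,\dots & \verb+J|-+ & \verb+-J-+ & 2\\
\midrule
2 & 2 & \verb+J|+ & \verb+--|J-+ & \verb+-J-+ & 1\\
\midrule
3 & 2 & \verb+[3]|[15]J+ & \verb+--J|-+ & \verb+[4]J-+ & 2\\
4 & 2 & \verb+[6]|[9]J+ & \verb+[5]J|-+ & \verb+[10]J-+ & 2\\
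5 & 2 & \verb+[9]J|+ & \verb+[11]|J-+ & \verb+[19]J-+ & 1\\
\midrule
6 & 2 & \verb+K-|--Q----X-XX-KQ-XXQXXJ+ & \verb+--J|-+ & \verb+-K-J-+ & 2\\
7 & 2 & \verb+--Q-|---X-XX-KQ-XXQXXJ+ & \verb+--K-J|-+ & \verb+[4]KQ-J-+ & 2\\
8 & 2 & \verb+---X-XX-|KQ-XXQXXJ+ & \verb+[5]KQ-J|-+ & \verb+[7]X-K-XQX-J-+ & 2\\
9 & 2 & \verb+K|Q-XXQXXJ+ & \verb+[4]|[4]X-K-XQX-J-+ & \verb+-K---+ & 1\\
10 & 1 & \verb+Q|-XXQXXJ+ & \verb+--|--X-K-XQX-J-+ & \verb+Q--+ & 1\\
11 & 1 & \verb+-XXQXXJ|+ & \verb+--X-K-XQX-|J-+ & \verb+--X-XX-KQ-XXQXXJ-+ & 1\\
\bottomrule
\end{tabular}
\end{center}

Neither player runs out of cards: Player 1 never touches $W$\verb+-+, and Player
2 has a card to the right of the bar in every row. After row 2, 5 or 11, Player
1 has played all of $P$ and has the lead, and Player 2 holds \verb+J-+ again.
The piles that Player 1 has taken, put together in order, are
\begin{center}
\verb+-J-+ for $S$,\qquad \verb+[19]J-+ for $L$,\qquad
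\verb+-K---Q----X-XX-KQ-XXQXXJ-+ for $C$.
\end{center}
In each case this is the shape of $P$ with its first dash moved to the end.
These cards lie under $W$\verb+-+, whose last card supplies the missing first
dash. Player 1 therefore holds $WP'$\verb+-+.
\end{proof}

\subsection*{Balancing the hands}

The position $SLC$\verb+-+\,/\,\verb+J-+ has 52 cards and, by the lemma, leads
to endless play. It is not a deal, since Player 2 has only two cards. The table
suggests where to find 24 more. Player 2 spends a long run of number cards in
row 5, and ends row 8 with the 15 cards \verb+[8]X-K-XQX+ followed by the small
trick \verb+-J-+. So we give Player 2 ten number cards to lose to the jack of
$L$, then a jack with which to win \verb+-J-+, and then those 15 cards. This
makes exactly 26.

\section*{A non-terminating game and its family}

\begin{theorem}
There is a deal of the standard 52-card deck, 26 cards to each player, for which
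\textsc{bmn} never terminates. Specifically, let Player 1 lead from
\begin{center}
\begin{tabular}{ll}
Player 1: & \verb+---------J--KQ-XXQXXJ--J--+\\
Player 2: & \verb+----------J--------X-K-XQX+
\end{tabular}
\end{center}
where the seven letters \verb+X+ are one queen, two kings and four aces, in any
order. Then the game is infinite.
\end{theorem}

\begin{proof}
Each hand has 26 cards. Together they show 36 number cards, four jacks, three
queens and two kings, and the letters \verb+X+ complete the deck. The first two
tricks are as follows, now with both hands shown in full.

\begin{center}\small
\begin{tabular}{clllc}
\toprule
Lead & Player 1 & Player 2 & Pile & Taker\\
\midrule
1 & \verb+[9]J|--KQ-XXQXXJ--J--+ & \verb+[10]|J[8]X-K-XQX+ & \verb+[18]J-+ & 1\\
1 & \verb+--|KQ-XXQXXJ--J[20]J-+ & \verb+J|[8]X-K-XQX+ & \verb+-J-+ & 2\\
\bottomrule
\end{tabular}
\end{center}

Player 1 now holds \verb+KQ-XXQXXJ+\,$SL$\verb+-+, and Player 2 holds
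\verb+[8]X-K-XQX-J-+ and has the lead. This is row 9 of the first table, with
$W=SL$. Rows 9--11 lead to $SLC$\verb+-+\,/\,\verb+J-+ with Player 1 to lead.
From there the lemma applies again and again. Player 1's hand passes through the
shapes
\begin{center}
$SLC$\verb+-+ $\;\longrightarrow\;$ $LCS$\verb+-+ $\;\longrightarrow\;$
$CSL$\verb+-+ $\;\longrightarrow\;$ $SLC$\verb+-+ $\;\longrightarrow\;\cdots$
\end{center}
and the game never ends.
\end{proof}

The theorem gives $7!/(2!\,4!)=105$ distinct deals. One of them is
\begin{center}
\begin{tabular}{ll}
Player 1: & \verb+---------J--KQ-KAQAAJ--J--+\\
Player 2: & \verb+----------J--------Q-K-KQA+
\end{tabular}
\end{center}
In each of these games one rotation of the three pieces takes $2+4+7=13$ tricks.

Although the proof does not need it, following individual cards explains the
form of $C$. Number its queens, kings and aces from 1 to 12, starting at the
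top. Rows 6--11 return them in the order
\[
6,\ 7,\ 8,\ 3,\ 9,\ 1,\ 10,\ 4,\ 11,\ 2,\ 12,\ 5,
\]
so they circulate within the four sets of places $\{1,6\}$, $\{2,7,10\}$,
$\{3,4,8\}$ and $\{5,9,11,12\}$. Only the cards in places 6 and 7 win tricks.
This is why the first set holds kings and the second queens, while the other
seven ranks are free. In the example above the aces fill the last set, so the
position repeats exactly after three rotations, or 39 tricks.

\section*{Conclusion}

The existence of a non-terminating game of Beggar-My-Neighbor follows from
eleven tricks showing that three pieces keep their shape, and two more that
connect them to an even deal. We do not claim that 39 tricks is the shortest
possible cycle, or the shortest among those obtainable by the search in
\cite{andorno}. It would be interesting to know the true minimum for the
standard deck, and whether some deal cycles with the two players repeatedly
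exchanging roles.

\end{document}
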